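# When Is Completeness Free in Algebraic Revealed Preference?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strong algebraic axiom of revealed preference tests whether choices come from a transitive preference invariant under a group of transformations. We determine exactly when the same axiom also yields a complete preference. The answer is an algebraic condition that applies to every group and every space of alternatives, and any failure can be seen in a single finite budget. For linear groups and virtually solvable groups we give an explicit classification in terms of eigenvalues and subalgebras. An example shows that this classification does not extend to all groups.

## 1. Introduction

Since Richter (1966) it has been known that choices generated by a transitive preference can also be generated by a complete and transitive one. Most economic models ask for more than transitivity, often in the form of invariance under a group of transformations. Freer and Martinelli (2021) showed that a single axiom, the strong algebraic axiom of revealed preference (SAARP), characterizes rationalization by a transitive invariant preference. To obtain completeness, their Proposition 4 assumes that the group is totally ordered, that preferences are monotone in this order, and that the data are regular.

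### Contribution

We replace these assumptions by a necessary and sufficient condition. Call a finite set of transformations *balanced* if each of them can be undone by a composition of members of the set. Completeness is free, wherever the group acts, if and only if the product of two balanced sets is always balanced. Proposition 1 gives the exact condition for each particular space of alternatives and each monotonicity requirement.

We then identify the groups that satisfy this product condition. Proposition 2 does so for all linear groups and all virtually solvable groups. In particular, it decides the question for every theory that consists of invariance under countably many affine bijections of $\mathbb R^n$. Freer and Martinelli single out groups of linear functions as a topic for further work. Proposition 3 constructs a group that satisfies the product condition and lies outside this classification.

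Among the applications, we show that SAARP is an exact test for complete monotone preferences with both constant absolute and constant relative risk aversion, and that it ceases to be one without monotonicity.

### Related literature

The closest work is Caradonna and Chambers (2024). They prove that acyclicity suffices for complete rationalization when the transformations commute, show that it can fail otherwise, and give a stronger test, based on logical resolution, for the general case. Their general result characterizes the rationalizable data sets. Ours characterizes the theories for which the simple test is already exact. They also allow non-invertible transformations, which we do not. Pruss (2014) proves extension theorems for actions of abelian groups. Our use of maximal extensions follows Szpilrajn (1930) and Demuynck (2009).

For a group acting on itself, a closely related question is whether every partial left order extends to a total one. Rhemtulla (1972) and Formanek (1973) prove this for torsion-free locally nilpotent groups. Bodart, Ciobanu and Metcalfe (2024) prove it for groups of increasing affine maps of $\mathbb Q$ and ask about further metabelian groups. Proposition 2 contains both classes. Its proof takes their lemma on subsemigroups of nilpotent groups as an input, and that lemma was extended to groups of finite rank by Bodart and Dong (2024). The idea of reducing a solvable group to the affine group of the line appears, for Lie groups, in Lawson (1987). Proposition 3 adapts the method of Golod (1964).

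### Organization of the paper

Section 2 sets up the model, Section 3 states the results, Section 4 applies them, and Section 5 concludes. Proofs are in Appendices A and B. Appendix C states the published results that we use.

## 2. Preliminaries

Let $X$ be a set of alternatives. A *preference relation* is a reflexive and transitive relation $R$ on $X$, and $P(R)$ is its strict part. We say that $R'$ *extends* $R$ if $R\subseteq R'$ and $P(R)\subseteq P(R')$.

### 2.1. Theories about preferences

Let $\mathcal F$ be a group of bijections of $X$. A relation $R$ is *invariant* if $x\,R\,y$ implies $f(x)\,R\,f(y)$ for all $f\in\mathcal F$.

**Definition 1.** A **theory** is a pair $(\mathcal F,D)$, where $D$ is an invariant preference relation, called dominance. The theory is **pure** if $D$ is equality. A preference relation is **consistent** with the theory if it is invariant and contains $D$.

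**Example.** The ordered theories of Freer and Martinelli are those in which $\mathcal F$ carries a total order invariant on both sides, and $D=\{(f(x),x): x\in X,\ f\ge \mathrm{id}\}$.

### 2.2. Data and rationalization

A *data set* $(\mathcal B,C)$ consists of a collection of budgets $B\subseteq X$ and nonempty choices $C(B)\subseteq B$. Let $\max(B,R)=\{x\in B: x\,R\,y\text{ for all }y\in B\}$. The data are *rationalizable* if some consistent preference relation $R$ satisfies $C(B)=\max(B,R)$ for all $B\in\mathcal B$. They are *completely rationalizable* if $R$ can be taken complete.

Let $R_E$ be the smallest consistent preference relation that contains all pairs $(x,y)$ with $B\in\mathcal B$, $x\in C(B)$ and $y\in B$.

**Definition 2.** A data set satisfies **SAARP** if there are no $B\in\mathcal B$, $x\in C(B)$ and $y\in B\setminus C(B)$ with $y\,R_E\,x$.

For a pure theory, writing out the chains in $R_E$ gives the axiom of Freer and Martinelli: if $x_j\in C(B_j)$ for $j\le n$ and $f_j(x_{j+1})\in B_j$ for $j<n$, then $(f_1\cdots f_{n-1})^{-1}(x_1)\notin B_n\setminus C(B_n)$.

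If SAARP holds, $R_E$ rationalizes the data. Conversely, every rationalizing relation contains $R_E$, and so SAARP is necessary. Any consistent extension of a rationalizing relation also rationalizes the data.

**Definition 3.** **Completeness is free** for a theory if every data set satisfying SAARP is completely rationalizable.

## 3. Results

For subsets $S,T$ of a group, let $ST=\{st:s\in S,\ t\in T\}$, and let $[S]$ be the monoid generated by $S$. We write $1$ for the identity.

### 3.1. Arbitrary theories

**Definition 4.** A finite nonempty subset $S$ of a group is **balanced** if $[S]$ is a group. A group satisfies the **product condition (PC)** if $ST$ is balanced whenever $S$ and $T$ are.

Equivalently, $S$ is balanced if some product of its elements, using each at least once, equals $1$.

To see why balanced sets matter, suppose that $y$ is at least as good as $s(x)$ for every $s$ in a balanced set $S$, and strictly better for some $s$. Then ranking $x$ weakly above $y$ creates a cycle. A second balanced set $T$ can exclude the opposite ranking in the same way. SAARP sees only that $y$ is at least as good as $st(y)$, so it detects the conflict only if these comparisons close up into a cycle.

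For $x\in X$, let $D_x=\{f\in\mathcal F: x\,D\,f(x)\}$. In a pure theory, $D_x$ is the stabilizer of $x$.

**Proposition 1.** *For any theory the following are equivalent.*

- *(a) Completeness is free.*
- *(b) Every data set that has a single finite budget and satisfies SAARP is completely rationalizable.*
- *(c) For every $x\in X$ and all balanced $S,T\subseteq\mathcal F$, we have $(ST)^{-1}\subseteq[ST\cup D_x]$.*
- *(d) Every consistent preference relation has a complete consistent extension.*

**Corollary 1.** *If $\mathcal F$ satisfies PC, completeness is free for every $X$ and $D$. The converse holds for any pure theory in which some alternative has trivial stabilizer. This includes every pure theory given by a countable group of affine bijections of $\mathbb R^n$.*

The first two claims follow from (c). The last holds because countably many proper affine subspaces cannot cover $\mathbb R^n$.

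**Corollary 2.** *If $D$ compares $x$ with $f(x)$ for all $x\in X$ and $f\in\mathcal F$, completeness is free.*

Corollary 2 contains the completion step in Proposition 4 of Freer and Martinelli. Their regularity assumption serves to pass from the axiom without $D$ to the axiom with $D$. Orderability of the group alone is neither necessary nor sufficient: finite groups satisfy PC, while nonabelian free groups are orderable and violate it.

### 3.2. Linear and solvable theories

A group satisfies PC if and only if all its finitely generated subgroups do. It is therefore enough to classify finitely generated groups $G$.

Let $G'$ be the commutator subgroup. We use *rank* for torsion-free rank (Hirsch length). A torsion-free nilpotent group $N$ of finite rank has a finite-dimensional rational Lie algebra $\mathfrak n$. When $N$ consists of unipotent matrices, $\mathfrak n$ is the rational span of their logarithms.

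For an automorphism $g$ of $\mathfrak n$, let $\mathfrak c(g)\subseteq\mathfrak n$ be the sum of the primary components of $g$ that belong to irreducible rational polynomials *with no positive real root*. Eigenvalues are taken in $\mathbb C$.

**Proposition 2.** *Let $G$ be a finitely generated group that is linear over some field or virtually solvable. Then $G$ satisfies PC if and only if the following hold.*

- *(i) The elements of finite order in $G'$ form a subgroup, and the quotient $N$ of $G'$ by this subgroup is nilpotent of finite rank.*
- *(ii) For every $g\in G$, acting by conjugation on the Lie algebra $\mathfrak n$ of $N$, every eigenvalue $\lambda$ with $\lambda^k>0$ for some $k\ge1$ satisfies $\lambda>0$.*
- *(iii) For every $g\in G$ and every $g$-invariant subalgebra $\mathfrak h\subseteq\mathfrak n$, the subspace $\mathfrak h+\mathfrak c(g)$ is a subalgebra.*

Condition (iii) is automatic if $\mathfrak n$ is abelian or every $\mathfrak c(g)$ is zero. This gives the following cases.

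**Corollary 3.**

- *(a) PC holds for every group that has a torsion normal subgroup with locally nilpotent quotient.*
- *(b) PC holds for every group of upper triangular rational matrices with positive diagonal.*
- *(c) A finitely generated metabelian group satisfies PC if and only if $G'\otimes\mathbb Q$ is finite-dimensional and (ii) holds.*

In (a) we first factor out the torsion subgroup, by Lemma A.2, and then all eigenvalues equal $1$. In (b) they are ratios of diagonal entries.

**Example.** Each of the three conditions can be the first to fail. The wreath product $\mathbb Z\wr\mathbb Z$ violates (i). The group $\langle a,b\mid bab^{-1}=a^{-1}\rangle$ satisfies (i) and violates (ii).

For (iii), give $\mathbb C\times\mathbb R$ the product $(v,t)(v',t')=(v+v',\,t+t'+\operatorname{Im}\bar vv')$. Let $G$ be generated by $(1,0)$ and the rotation $g:(v,t)\mapsto(\omega v,t)$, where $\omega=(3+4i)/5$. Then $\mathfrak n=\mathbb Q(i)\oplus\mathbb Q$, and (ii) holds because $\omega$ has modulus one and is not a root of unity. But $\mathfrak c(g)=\mathbb Q(i)$ is not a subalgebra.

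It is natural to ask whether (i) is necessary for all finitely generated groups. It is not.

**Proposition 3.** *There is a torsion-free group on two generators that satisfies PC and violates (i).*

## 4. Applications

### 4.1. Constant risk aversion

Let $X=\mathbb R^n$, with $n\ge2$, be the space of state-contingent payoffs, and let $e=(1,\dots,1)$. Let
$$\mathcal A=\{x\mapsto\alpha x+\beta e:\ \alpha>0,\ \beta\in\mathbb R\}.$$
Invariance under $\mathcal A$ combines constant absolute and constant relative risk aversion, as in Safra and Segal (1998). With payoffs measured in utility, it is the certainty independence of Gilboa and Schmeidler (1989). The group is not commutative.

**Corollary 4.** *Completeness is free for $(\mathcal A,D)$ whenever $x+\beta e$ dominates $x$ for all $x$ and all $\beta\ge0$. It is not free for the pure theory $\mathcal A$. It is free for the pure theory in which $\alpha$ and $\beta$ are restricted to be rational.*

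### 4.2. Dated rewards

Let $X=\mathbb R\times\mathbb Z$, where $(m,t)$ is the amount $m$ paid at date $t$. Fix a gross interest rate $r>0$, and consider the pure theory generated by
$$(m,t)\mapsto(m,t+1)\qquad\text{and}\qquad(m,t)\mapsto(m+r^t,t).$$
The first map expresses stationarity. The second adds one unit of present value to the reward.

**Corollary 5.** *Completeness is free for this theory if and only if $r$ is algebraic and every conjugate $\lambda$ of $r$ with $\lambda^k>0$ for some $k\ge1$ is positive.*

Thus completeness is free for every rational $r$, but not for $r=\sqrt{1.1}$.

### 4.3. Independence

Let $X$ be a vector space over an ordered field. The mixture maps generate the group $\mathcal I$ of all maps $x\mapsto\alpha x+v$ with $\alpha>0$ and $v\in X$.

**Corollary 6.** *Completeness is free for the pure theory $\mathcal I$.*

This conclusion is familiar from expected utility theory. We include it because, for $X=\mathbb R^n$, the group $\mathcal I$ contains $\mathcal A$ and so violates PC. The stabilizers in Proposition 1(c) therefore cannot be ignored.

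## 5. Concluding remarks

Proposition 1 settles when SAARP characterizes complete rationalization, and Proposition 2 makes the product condition explicit for linear and virtually solvable groups. For other groups we have no structural description, and Proposition 3 shows that one would need new conditions.

The results also bear on ordered groups. In a torsion-free group with PC, Lemma A.3 separates every nonidentity element, and combining the resulting total monoids lexicographically gives a left order. Using this order to break ties in Proposition 1(d), we see that every partial left order extends to a total one. For example, this holds for $\mathbb Z^d\rtimes_A\mathbb Z$ whenever every eigenvalue of $A$ with a positive power is positive.

## Appendix A. Proofs for Section 3

A submonoid $Q$ of a group $G$ is *total* if $Q\cup Q^{-1}=G$. Its group of *units* is $U(Q)=Q\cap Q^{-1}$. A product of elements of $Q$ is a unit only if every factor is. In particular, if $Q$ is total and $g^k\in U(Q)$ for some $k\geq1$, then $g\in U(Q)$.

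**Lemma A.1.** *If $Q$ is total, $S$ and $T$ are balanced, and $ST\subseteq Q$, then $S\cup T\subseteq U(Q)$.*

*Proof.* Some $s\in S$ has $s^{-1}\in Q$. Otherwise $S\subseteq Q\setminus U(Q)$, and no nonempty product of its elements equals $1$. Hence $T=s^{-1}(sT)\subseteq Q$, and $T\subseteq U(Q)$ because $[T]$ is a group. For any $t\in T$ we then have $S=(St)t^{-1}\subseteq Q$, so $S\subseteq U(Q)$ as well. ∎

### A.1. Proof of Proposition 1 and Corollary 2

For a consistent $R$, the set $M_x(R)=\{f:x\,R\,f(x)\}$ is a monoid containing $D_x$. It is total if $R$ is complete. An element $f\in M_x(R)$ is a unit exactly when $f(x)\,R\,x$.

**(c) ⇒ (d).** By Zorn's lemma, every consistent preference relation has a consistent extension $R$ that is maximal under extension. Suppose that $x$ and $y$ are incomparable under $R$.

The transitive closure of $R\cup\{(f(x),f(y)):f\in\mathcal F\}$ is consistent and strictly larger than $R$, so it does not extend $R$. There is therefore a cycle of old and new pairs that contains a strict old pair. It contains a new pair, because $R$ is transitive. Merging consecutive old pairs, we obtain $f_1,\dots,f_n$ and $f_{n+1}=f_1$ such that
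$$f_i(y)\;R\;f_{i+1}(x)\qquad(1\le i\le n),$$
with at least one comparison strict.

Put $s_i=f_i^{-1}f_{i+1}$. Then $s_1\cdots s_n=1$, so $S=\{s_1,\dots,s_n\}$ is balanced. Moreover $y\,R\,s(x)$ for all $s\in S$, strictly for some $s_0\in S$. Exchanging the roles of $x$ and $y$ gives a balanced set $T$ with $x\,R\,t(y)$ for all $t\in T$.

It follows that $ST\subseteq M_y(R)$ and that $y$ is strictly preferred to $s_0t(y)$ for $t\in T$. But (c) makes $s_0t$ a unit of $M_y(R)$, a contradiction. So $R$ is complete.

**(d) ⇒ (a) ⇒ (b).** For the first implication, extend $R_E$. The second is immediate.

**(b) ⇒ (c).** Let $R$ be the smallest consistent preference relation with $x\,R\,u(x)$ for all $u\in ST$. Put
$$B=\{x\}\cup\{u(x):u\in ST\},\qquad C(B)=\max(B,R).$$
Then $x\in C(B)$ and the data are rationalizable. By (b) they have a complete rationalization $R^*$.

The total monoid $M_x(R^*)$ contains $ST$. By Lemma A.1, each $u\in ST$ is a unit, so $u(x)\in\max(B,R^*)=C(B)$. Hence $u(x)\,R\,x$, that is, $x\,R\,u^{-1}(x)$.

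By the definition of $R$, there are $f_i\in\mathcal F$ and $u_i\in ST$ such that
$$x\,D\,f_1(x),\qquad f_iu_i(x)\,D\,f_{i+1}(x)\quad(1\le i\le n),\qquad f_{n+1}=u^{-1},$$
where $n=0$ is allowed. Thus $f_1\in D_x$ and $f_{i+1}\in f_iu_iD_x$. This gives $u^{-1}\in[ST\cup D_x]$. ∎

Under the hypothesis of Corollary 2, $D_x$ is total, and so is $[ST\cup D_x]$. Lemma A.1 then gives (c). ∎

### A.2. Proof of Proposition 2: necessity

**Lemma A.2.** *PC passes to subgroups and quotients. If $K$ is a torsion normal subgroup and $G/K$ satisfies PC, so does $G$. In a group with PC, the elements of finite order form a normal subgroup, and no subgroup is isomorphic to $\mathbb Z\wr\mathbb Z$ or to a nonabelian free group.*

*Proof.* The claim for subgroups is clear. Images of balanced sets are balanced. A balanced set in a quotient is the image of a balanced set: given a relation $s_1\cdots s_n=1$ that uses all its elements, lift the first $n-1$ letters arbitrarily and choose the last lift so that the relation still holds. This proves the claim for quotients.

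If a word lies in the torsion subgroup $K$, a power of it equals $1$. So a finite set whose image in $G/K$ is balanced is itself balanced.

Finally, $\{a\}$ is balanced exactly when $a$ has finite order. Under PC, such elements are therefore closed under products. This fails in the infinite dihedral group, which is a quotient of $\mathbb Z\wr\mathbb Z$ and of every nonabelian free group. ∎

Say that a total monoid $Q$ *separates* $S$ if $S\subseteq Q$ and $S\not\subseteq U(Q)$.

**Lemma A.3.** *A group $G$ satisfies PC if and only if every finite nonempty unbalanced subset is separated by a total monoid.*

*Proof.* **(⇒)** Let $G$ act on itself by left multiplication, and define $f\,R\,f'$ by $f^{-1}f'\in[S]$. Some $s\in S$ has $s^{-1}\notin[S]$, so $(1,s)\in P(R)$. Proposition 1 gives a complete invariant extension $R^*$, and $M_1(R^*)$ separates $S$.

**(⇐)** By Lemma A.1, a product of two balanced sets cannot be separated. ∎

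**Lemma A.4.** *Let $L$ be torsion-free nilpotent of finite rank, and let $M\subseteq L$ be a submonoid that is not a group. Then some nonzero homomorphism $L\to\mathbb R$ is nonnegative on $M$.*

*Proof.* Suppose not. By compactness of the unit sphere of $\operatorname{Hom}(L,\mathbb R)$, each $m\in M$ lies in a finite set $S\subseteq M$ on which every nonzero homomorphism takes a negative value. By Fact C.1, $\langle S\rangle$ has the same Lie algebra as $L$, and hence the same homomorphisms to $\mathbb R$. Fact C.2 gives $m^{-1}\in[S]$. So $M$ is a group, a contradiction. ∎

**Lemma A.5.** *Let $Q$ be total in $G$ and let $g\in U(Q)$. Let $L\not\subseteq U(Q)$ be a torsion-free nilpotent subgroup of finite rank, normalized by $g$. Then there are a nonzero homomorphism $\ell:L\to\mathbb R$, nonnegative on $Q\cap L$, and $\mu>0$ such that $\ell(gng^{-1})=\mu\ell(n)$ for all $n\in L$.*

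*Proof.* The monoid $Q\cap L$ is total in $L$ and is not a group, so Lemma A.4 provides $\ell$. Let $\ell'$ be another nonzero homomorphism that is nonnegative on $Q\cap L$. If $\ell(n)>0$, then $n^{-1}\notin Q$, so $n\in Q$ and $\ell'(n)\ge0$. Hence $\ell'$ is a positive multiple of $\ell$. Since conjugation by $g$ preserves $Q\cap L$, this applies to $\ell'(n)=\ell(gng^{-1})$. ∎

**Lemma A.6.** *Let $G$ satisfy PC, let $K$ be a torsion-free abelian normal subgroup, and let $g\in G$. Every vector of $K\otimes\mathbb Q$ lies in a finite-dimensional $g$-invariant subspace. If $\lambda$ is an eigenvalue of $g$ on such a subspace and $\lambda^k>0$ for some $k\ge1$, then $\lambda>0$.*

*Proof.* If the conjugates of $v\in K$ by powers of $g$ span an infinite-dimensional space, they are linearly independent. Then $\langle v,g\rangle\cong\mathbb Z\wr\mathbb Z$, contrary to Lemma A.2.

Now suppose that $\lambda^k>0$ but $\lambda$ is not positive. Identify a $g$-invariant subspace of $K\otimes\mathbb Q$ with $\mathbb Q(\lambda)\subseteq\mathbb C$, so that $g$ acts as multiplication by $\lambda$. Let $K_0$ be its intersection with $K$.

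Consider the nonzero $\mathbb Q$-linear maps $\ell:\mathbb Q(\lambda)\to\mathbb R$ that satisfy $\ell(\lambda v)=\mu\ell(v)$ for some $\mu>0$. Each is a multiple of a real embedding of the field, so there are finitely many up to positive scaling. None is a multiple of the real part: the identity $\operatorname{Re}(\lambda v)=\mu\operatorname{Re}v$ at $v=1$ and $v=\lambda$ would force $\lambda=\mu$. We can therefore choose a finite nonempty set $E\subseteq K_0$ such that $\operatorname{Re}>0$ on $E$ and each of these maps takes a negative value on $E$.

The set $S=E\cup\{g^k,g^{-k}\}$ lies in the monoid
$$\{vg^{kj}:\ v\in K_0,\ \operatorname{Re}v\ge0,\ j\in\mathbb Z\}.$$
Since $g$ fixes no nonzero element of $K_0$, we have $\langle g\rangle\cap K_0=1$. So this monoid contains no inverse of an element of $E$, and $S$ is unbalanced.

Let $Q$ separate $S$. Then $g\in U(Q)$ and $K_0\not\subseteq U(Q)$. Lemma A.5 gives a map $\ell$ of the above kind that is nonnegative on $E$, a contradiction. ∎

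**Lemma A.7.** *In a torsion-free virtually solvable group with PC, two elements commute whenever they have commuting nonzero powers.*

*Proof.* It suffices to show that if $g^k$ commutes with $v$, then $g$ does. The element $g^k$ is central in $L=\langle g,vgv^{-1}\rangle$. The quotient $L/\langle g^k\rangle$ is generated by two elements of finite order, so it is torsion by Lemma A.2, and hence finite. By Schur's theorem $L'$ is finite, and hence trivial. Thus $L$ is torsion-free abelian, and $g^k=(vgv^{-1})^k$ gives $g=vgv^{-1}$. ∎

Now let $G$ be as in Proposition 2 and satisfy PC. By Lemma A.2 and the Tits alternative, $G$ is virtually solvable. Factoring out its torsion subgroup does not change $N$, so we assume that $G$ is torsion-free.

**Necessity of (i).** We induct on the least derived length of a solvable normal subgroup $G_0$ of finite index. If $G_0$ is trivial, so is $G$.

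Otherwise let $A$ be the last nontrivial term of the derived series of $G_0$, and let $K/A$ be the torsion subgroup of $G/A$. By Lemma A.7, $K$ is abelian. The group $\Gamma=G/K$ is torsion-free and satisfies PC, so by induction $\Gamma'$ is nilpotent of finite rank.

*Claim 1. Every finite subset of $K\otimes\mathbb Q$ lies in a finite-dimensional $\Gamma$-submodule $W$, and $\Gamma'$ acts unipotently on $W$.*

By Fact C.4, $\Gamma$ is a product of finitely many cyclic subgroups. Applying Lemma A.6 to each in turn gives $W$.

Let $\bar\Gamma$ be the image of $\Gamma$ on a composition factor of $W\otimes\mathbb C$. It is virtually abelian by Fact C.3. The eigenvalues of an element of finite order in $\bar\Gamma$ are roots of unity, so they equal $1$ by Lemma A.6, and the element is trivial. Thus $\bar\Gamma$ is torsion-free, and it is abelian by Lemma A.7. This proves the claim.

*Claim 2. The group $G'K$ is locally nilpotent.*

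Let $L\le G'K$ be finitely generated. Then $L/(L\cap K)$ is finitely generated and nilpotent, hence finitely presented. So $L\cap K$ is the normal closure in $L$ of a finite set, and it lies in some $W$ as in Claim 1. Since $L$ acts unipotently on $W$, it is nilpotent. This proves the claim.

Let $\Sigma$ be a finite symmetric generating set of $G$. Choose a finitely generated $L\le G'K$ that contains the commutators of elements of $\Sigma$ and is such that every element of $G'K$ has a positive power in $LK$. This is possible because $\Gamma'$ is nilpotent of finite rank.

For each $g\in\Sigma$ and each generator $x$ of $L$, write a positive power of $gxg^{-1}$ as $lw$, with $l\in L$ and $w\in K$. By Claim 1, the normal closure $K_1$ in $G$ of these finitely many elements $w$ has finite rank. Let $J$ be the set of elements of $G'K$ that have a positive power in $LK_1$. By Claim 2 and Fact C.5, $J$ is a nilpotent subgroup of finite rank.

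For $g\in\Sigma$ we have $gLK_1g^{-1}\subseteq J$, and hence $gJg^{-1}\subseteq J$. So $J$ is normal. It contains the commutators of the generators, and therefore contains $G'$. This proves (i), with $N=G'$.

**Necessity of (ii).** An eigenvalue on $\mathfrak n$ occurs on some factor $\mathfrak n_j/\mathfrak n_{j+1}$ of the lower central series. In the notation of Fact C.1, apply Lemma A.6 to the normal subgroup $N_{\mathfrak n_j}/N_{\mathfrak n_{j+1}}$ of $G/N_{\mathfrak n_{j+1}}$.

**Necessity of (iii).** Put $\mathfrak c=\mathfrak c(g)$. Let $\mathfrak l$ be the subalgebra generated by $\mathfrak h+\mathfrak c$, and suppose that $\mathfrak l\ne\mathfrak h+\mathfrak c$. Then $\mathfrak c\ne0$, and so $\langle g\rangle\cap N=1$. Indeed, if a nonzero power of $g$ lay in $N$, all eigenvalues of $g$ would be roots of unity, and hence equal to $1$ by (ii).

Let $\mathfrak l_j$ be the last term of the lower central series of $\mathfrak l$ that is not contained in $\mathfrak h+\mathfrak c$. Then $\mathfrak a=\mathfrak h+\mathfrak l_j$ is a $g$-invariant subalgebra, and
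$$[\mathfrak a,\mathfrak a]\subseteq\mathfrak h+\mathfrak l_{j+1}\subseteq\mathfrak h+\mathfrak c.$$
The image of $\mathfrak a$ in $\mathfrak n/(\mathfrak h+\mathfrak c)$ is nonzero. By the definition of $\mathfrak c$, the map $g$ has a positive eigenvalue $\mu$ on this image. We obtain a nonzero homomorphism $\ell:N_{\mathfrak a}\to\mathbb R$ that vanishes on $N_{\mathfrak h}$ and satisfies $\ell(gng^{-1})=\mu\ell(n)$.

Choose $z\in N_{\mathfrak a}$ with $\ell(z)>0$, and a finite symmetric set $E\subseteq N_{\mathfrak h}$ whose logarithms span $\mathfrak h$. The set $S=E\cup\{g,g^{-1},z\}$ lies in the monoid $\{ng^i: n\in N_{\mathfrak a},\ \ell(n)\ge0,\ i\in\mathbb Z\}$, which omits $z^{-1}$. So some total monoid $Q$ separates $S$. Necessarily $E\cup\{g\}\subseteq U(Q)$ and $z\notin U(Q)$.

Among the $g$-invariant subgroups of $N$ whose Lie algebra contains $\mathfrak c$, choose $L$ of least rank. Then $L\subseteq U(Q)$. Otherwise Lemma A.5 would give a nonzero homomorphism that $g$ scales by a positive number. Such a homomorphism vanishes on $\mathfrak c$, so its kernel would contradict the choice of $L$.

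The Lie algebra of $U(Q)\cap N$ thus contains $\mathfrak c$ and $\mathfrak h$, and hence contains $\mathfrak l$. So a positive power of $z$ is a unit, and $z\in U(Q)$. This is a contradiction. ∎

### A.3. Proof of Proposition 2: sufficiency

**Lemma A.8.** *Let $G$ act on $\mathbb R$ by increasing affine maps. Let $N$ be a normal subgroup that acts by translations, with $G/N$ abelian. Let $M\subseteq G$ be a submonoid such that:*

- *each $m\in M$ has some $m^*\in M$ with $mm^*\in N$;*
- *each element of $M\cap N$ translates by a nonnegative amount;*
- *some element of $M$ has slope different from $1$.*

*Then there is $p\in\mathbb R$ with $m(p)\ge p$ for all $m\in M$.*

*Proof.* The monoid $M$ contains both expansions and contractions. Let $a\in M$ be an expansion with fixed point $u$, and let $b\in M$ be a contraction with fixed point $u'$. We claim that $u\le u'$.

Let $q$ be the fixed point of $b^*$, and put $w_j=a^jb^j(a^*)^j(b^*)^j\in M\cap N$. The sequence $(a^*)^j(q)$ is bounded, so $b^j(a^*)^j(q)\to u'$. If $u'<u$, then $w_j(q)\to-\infty$, which contradicts $w_j(q)\ge q$.

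Let $p$ be the supremum of the fixed points of the expansions in $M$. By the claim, $p$ is finite, and $m(p)\ge p$ for every expansion or contraction $m\in M$. If some $m\in M$ were a negative translation, the fixed points of the expansions $m^ja$ would tend to $+\infty$. So the inequality holds for all $m\in M$. ∎

Assume (i)–(iii). By Lemma A.2 we may assume that $G'$ is torsion-free. Every subgroup of $G$ has finite rank and inherits (i)–(iii). For (iii), note that an invariant subalgebra $\mathfrak n_1\supseteq\mathfrak h$ satisfies
$$\mathfrak h+(\mathfrak c(g)\cap\mathfrak n_1)=(\mathfrak h+\mathfrak c(g))\cap\mathfrak n_1.$$

We verify the criterion of Lemma A.3 for all these subgroups, by induction on rank. From now on $G$ denotes such a subgroup, not necessarily finitely generated, and $N=G'$. Let $S\subseteq G$ be finite and unbalanced, and put $M=[S]$ and $H=\langle S\rangle$.

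It suffices to find a total monoid $Q\supseteq S$ whose unit group has smaller rank than $G$. Either $Q$ separates $S$, or $S\subseteq U(Q)$. In the second case, induction gives a monoid $Q_1$ that is total in $U(Q)$ and separates $S$. Then $(Q\setminus U(Q))\cup Q_1$ is a total monoid in $G$ that separates $S$.

**Step 1: the abelian quotient.** If a nonzero homomorphism $\varphi:G\to\mathbb R$ is nonnegative on $S$, take $Q=\{\varphi\ge0\}$.

Otherwise the image of $S$ positively spans $(G/N)\otimes\mathbb R$, and hence $(G/N)\otimes\mathbb Q$. After clearing denominators and torsion, each $m\in M$ has some $m^*\in M$ with $mm^*\in N$. Thus $MN=HN$, and $G/HN$ is torsion. Since $M$ is not a group, neither is $M\cap N$.

**Step 2: an eigenvector for $H$.** Let $\mathcal K$ be the closed convex cone of homomorphisms $H\cap N\to\mathbb R$ that are nonnegative on $M\cap N$. It is nonzero by Lemma A.4. The group $H$ acts on $\operatorname{Hom}(H\cap N,\mathbb R)$ through the abelian quotient $H/(H\cap N)$.

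The cone is invariant. For $\ell\in\mathcal K$, $m\in M$, $n\in M\cap N$ and all $j\ge1$,
$$0\le\ell(mn^jm^*)=j\,\ell(mnm^{-1})+\ell(mm^*).$$
So $\ell(mnm^{-1})\ge0$. Moreover, $m^{-1}$ acts as $m^*$ does.

The cone is also pointed. The common kernel $K$ of the elements of $\mathcal K\cap-\mathcal K$ is normal in $H$ and contains $M\cap N$. The image of $M$ in $H/K$ is therefore a group, so $H=MK$. This gives $H\cap N=(M\cap N)K=K$, and hence $\mathcal K\cap-\mathcal K=0$.

Take a minimal invariant subspace that meets $\mathcal K$ nontrivially. By Brouwer's theorem, each element of $H$ has an eigenvector in the part of $\mathcal K$ lying in this subspace, with positive eigenvalue. By commutativity and minimality, the element acts on the whole subspace as that scalar.

We obtain a nonzero $\ell_0\in\mathcal K$ that every element of $H$ scales by a positive number. We view $\ell_0$ as a $\mathbb Q$-linear map on the Lie algebra $\mathfrak h$ of $H\cap N$.

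**Step 3: passing from $\mathfrak h$ to $\mathfrak n$.** Let $V=\mathfrak n/[\mathfrak n,\mathfrak n]$, on which $G$ acts through $G/N$. We construct a nonzero $\mathbb Q$-linear map $\ell:V\to\mathbb R$ that is nonnegative on the image of $M\cap N$ and that every element of $H$ scales by a positive number.

Finitely many characters $\psi:H\to\mathbb C^\times$ arise from common eigenvectors in $\operatorname{Hom}_{\mathbb Q}(V,\mathbb C)$. By (ii), each subgroup $\{\psi>0\}$ has a torsion-free quotient, so it either equals $H$ or has infinite index. The finitely generated abelian group $H/(H\cap N)$ is not a finite union of subgroups of infinite index. Choose $h\in H$ such that, for each of these characters, $\psi(h)>0$ implies $\psi>0$ on all of $H$.

Put $\mathfrak c=\mathfrak c(h)$. Its image in $V$ is a sum of primary components of $h$, and so is $G$-invariant.

*Case 1: $\mathfrak h+\mathfrak c\ne\mathfrak n$.* By (iii) this is a proper subalgebra, so its image in $V$ is proper. The complex functionals on $V$ that vanish on this image form a nonzero $H$-invariant space. On it, $h$ has a positive eigenvalue, by the definition of $\mathfrak c$. The corresponding eigenspace contains a common eigenvector of $H$, whose character is positive by the choice of $h$. Take for $\ell$ its real or imaginary part, whichever is nonzero. This map vanishes on $M\cap N$.

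*Case 2: $\mathfrak h+\mathfrak c=\mathfrak n$.* The map $\ell_0$ vanishes on $\mathfrak h\cap\mathfrak c$, where $h$ has no positive eigenvalue. Extend it to a map $\ell$ on $\mathfrak n$ by setting $\ell=0$ on $\mathfrak c$. We show that $\ell$ vanishes on $[\mathfrak n,\mathfrak n]$.

Let $\mathfrak k=\ker\ell_0$. On $\mathfrak h/\mathfrak k\cong\ell_0(\mathfrak h)\subseteq\mathbb R$, the element $h$ acts as multiplication by a real number, so its minimal polynomial there is irreducible. Hence $\mathfrak k$ is an intersection of maximal proper $h$-invariant subspaces $\mathfrak k_i$ of $\mathfrak h$. Each $\mathfrak k_i$ contains $[\mathfrak h,\mathfrak h]$ and so is a subalgebra.

By (iii), $\mathfrak k_i+\mathfrak c$ is a subalgebra. It is also a maximal proper $h$-invariant subspace of $\mathfrak n$. Adding $[\mathfrak n,\mathfrak n]$ leaves it proper and $h$-invariant, so it already contains $[\mathfrak n,\mathfrak n]$. Intersecting over $i$, and using $\mathfrak n/(\mathfrak k+\mathfrak c)\cong\mathfrak h/\mathfrak k$, we get
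$$[\mathfrak n,\mathfrak n]\subseteq\mathfrak k+\mathfrak c=\ker\ell.$$
So $\ell$ is defined on $V$. Since $V$ is the sum of the $H$-invariant images of $\mathfrak h$ and $\mathfrak c$, the group $H$ scales $\ell$ as it scales $\ell_0$.

**Step 4: passing from $H$ to $G$.** For $g\in G$, some power $g^k$ with $k\geq 1$ lies in $HN$ and scales $\ell$ by some $\mu>0$. The minimal polynomial of $g$ at $\ell$ divides $t^k-\mu$. By (ii) its roots are positive, so it equals $t-\mu^{1/k}$.

Viewing $\ell$ as a homomorphism on $N$, we therefore have a character $\chi:G\to\mathbb R_{++}$ with
$$\ell(gng^{-1})=\chi(g)\,\ell(n),\qquad \ell\ge0\ \text{ on } M\cap N.$$

**Step 5: the character is nontrivial.** Write $[a,b]=aba^{-1}b^{-1}$, and suppose that $\chi\equiv1$. Then $N/\ker\ell$ is central in $G/\ker\ell$, and $(a,b)\mapsto\ell([a,b])$ is an alternating biadditive form on $G/N$. The form is nonzero because $N=G'$. Since $G/MN$ is torsion, there are $a,b\in M$ with $\ell([a,b])<0$. For large $j$,
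$$\ell\big(a^jb^j(a^*)^j(b^*)^j\big)=j^2\ell([a,b])+j\,\ell(aa^*)+j\,\ell(bb^*)<0.$$
This is impossible, because the argument of $\ell$ lies in $M\cap N$.

**Step 6: an affine action.** Choose $g_0$ with $\chi(g_0)\ne1$, and put
$$\beta(g)=\frac{\ell([g_0,g])}{\chi(g_0)-1}.$$
The identity $[g_0,gg']=[g_0,g]\cdot g[g_0,g']g^{-1}$ gives $\beta(gg')=\beta(g)+\chi(g)\beta(g')$. Also $\beta=\ell$ on $N$. So $g(t)=\chi(g)t+\beta(g)$ defines an action of $G$ on $\mathbb R$ in which $n\in N$ translates by $\ell(n)$.

Since $G/MN$ is torsion, $\chi$ is nontrivial on $M$. Lemma A.8 gives a point $p$ such that the total monoid $Q=\{g:g(p)\ge p\}$ contains $S$. Its unit group meets $N$ in $\ker\ell$, and therefore has smaller rank than $G$. ∎

### A.4. Proof of Proposition 3

Let $\Lambda=\mathbb Q\langle\!\langle u,v\rangle\!\rangle$ be the algebra of noncommuting power series, $\mathfrak m$ its maximal ideal, and $\Phi$ the group generated by $1+u$ and $1+v$. For an ideal $J\subseteq\mathfrak m$, let $\Phi(J,c)$ be the image of $\Phi$ in $\Lambda/(J+\mathfrak m^c)$. This group is torsion-free and nilpotent.

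List the finite nonempty subsets of $\Phi$ as $S_1,S_2,\dots$. Starting from $J_0=0$ and $c_0=5$, choose integers $c_j>c_{j-1}$ and ideals $J_j$ as follows.

- If the image of $S_j$ is unbalanced in some $\Phi(J_{j-1},c)$, take $c_j\ge c$ and $J_j=J_{j-1}$.
- Otherwise take any $c_j>c_{j-1}$. Some product $w_j$ of elements of $S_j$, using each at least once, satisfies $w_j-1\in z_j+J_{j-1}$ with $z_j\in\mathfrak m^{c_j}$. Put $J_j=J_{j-1}+(z_j)$.

Let $J$ be the closed ideal generated by the $z_j$, and let $G$ be the image of $\Phi$ in $\Lambda/J$. The kernels of the maps $G\to\Phi(J,c)$ have trivial intersection, so $G$ is torsion-free.

We have $J+\mathfrak m^{c_j}=J_{j-1}+\mathfrak m^{c_j}$ for every $j$. Hence every finite nonempty subset of $G$ is either balanced or has an unbalanced image in some $\Phi(J,c)$. If $S,T\subseteq G$ are balanced, Corollary 3(a) excludes the second alternative for $ST$. So $G$ satisfies PC.

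Suppose that $G$ satisfies (i). Then it has finite rank, so the ranks of the torsion-free groups $\Phi(J,c)$ stabilize, and so do the kernels. Thus $G$ is nilpotent and has polynomial growth. The algebra $\Lambda/(J+\mathfrak m^c)$ is spanned by the images of words of length less than $c$ in the two generators of $G$. Its dimension therefore grows at most polynomially in $c$.

On the other hand, at $\tau=3/5$ we have
$$1-2\tau+\sum_j\tau^{c_j}\le1-2\tau+\frac{\tau^6}{1-\tau}<0.$$
By Fact C.6 the dimension grows exponentially, a contradiction. ∎

## Appendix B. Proofs for Section 4

### B.1. Proof of Corollary 4

Identify $\mathcal A$ with the group of maps $t\mapsto\alpha t+\beta$ of the line. By Proposition 1(d), for the first claim it suffices to treat the dominance relation in which $y\,D\,x$ means $y-x\in\mathbb R_+e$. We verify condition (c).

If $x\in\mathbb Re$, then $D_x$ is total and Lemma A.1 applies. Otherwise $D_x$ consists of the nonpositive translations. Put $M=[ST\cup D_x]$. The slopes of its elements form a group, since abelian groups satisfy PC.

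If $M$ contains a positive translation, it contains all translations and is a group. If it does not, there is $p$ with $m(p)\le p$ for all $m\in M$. Indeed, take $p=0$ if all slopes equal $1$, and otherwise apply Lemma A.8 with the line reversed. By Lemma A.1, $S$ and $T$ fix $p$. They therefore lie in an abelian group, and $ST$ is balanced. So (c) holds.

For the second claim, take $x\notin\mathbb Re$ and the single observation
$$B=\{x,\ 2x,\ x+e,\ x-\sqrt2\,e\},\qquad C(B)=\{x,2x\}.$$
Let $M$ be the monoid of maps $t\mapsto2^kt+a+b\sqrt2$ with $k\in\mathbb Z$, $a,b\in\mathbb Q$ and $a-b\sqrt2\ge0$. Define $f(x)\,R\,f'(x)$ by $f^{-1}f'\in M$, and let $R$ be equality outside the orbit of $x$. Then $R$ is consistent and rationalizes the observation, so SAARP holds.

Suppose that a complete consistent $\succsim$ rationalizes it. From $x\sim2x$, completeness and invariance give $x\sim\sqrt2\,x$. From $x\succ x+e$ we then get
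$$x\sim\sqrt2\,x\succ\sqrt2\,x+\sqrt2\,e\sim x+\sqrt2\,e.$$
Translating gives $x-\sqrt2\,e\succ x$, contrary to the observation.

The last claim follows from Corollaries 1 and 3(b), applied to the matrices $\left(\begin{smallmatrix}\alpha&\beta\\0&1\end{smallmatrix}\right)$. ∎

### B.2. Proof of Corollary 5

The group $G$ of the theory consists of the maps $(m,t)\mapsto(m+cr^t,t+j)$ with $c\in\mathbb Z[r,r^{-1}]$ and $j\in\mathbb Z$. It is metabelian and all stabilizers are trivial. If $r=1$ it is abelian, and completeness is free.

Otherwise $G'\otimes\mathbb Q\cong\mathbb Q[r,r^{-1}]$, and the elements of $G$ act on this space as multiplication by the powers of $r$. The space is finite-dimensional exactly when $r$ is algebraic. In that case the eigenvalues are the powers of the conjugates of $r$. Apply Corollaries 1 and 3(c). ∎

### B.3. Proof of Corollary 6

By translation, it suffices to verify Proposition 1(c) at $x=0$. The monoid $[ST\cup D_0]$ contains all positive dilations. It therefore contains the translation by every vector in the convex cone generated by $\{f(0):f\in ST\}$. If this cone is a subspace, (c) follows.

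Otherwise Farkas' lemma gives a linear functional $\ell$ that is nonnegative on the cone and positive at some $f(0)$ with $f\in ST$. The total monoid $\{f:\ell(f(0))\ge0\}$ then separates $ST$, contrary to Lemma A.1. ∎

## Appendix C. Auxiliary results

Standard facts on solvable and nilpotent groups can be found in Lennox and Robinson (2004).

**Fact C.1 (Mal'cev correspondence).** A torsion-free nilpotent group $N$ of finite rank has a nilpotent rational Lie algebra $\mathfrak n$, spanned by $\log N$, whose dimension is the rank of $N$.

- Automorphisms of $N$ act on $\mathfrak n$, and inner automorphisms act unipotently.
- A subalgebra $\mathfrak a$ is the Lie algebra of the subgroup $N_{\mathfrak a}=\{n:\log n\in\mathfrak a\}$.
- An element $n$ has a positive power in a subgroup $L$ exactly when $\log n$ lies in the Lie algebra of $L$.
- Homomorphisms $N\to\mathbb R$ correspond to $\mathbb Q$-linear maps $\mathfrak n/[\mathfrak n,\mathfrak n]\to\mathbb R$.
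- No proper subalgebra maps onto $\mathfrak n/[\mathfrak n,\mathfrak n]$.

**Fact C.2 (Bodart, Ciobanu and Metcalfe, 2024, Section 4; independently Shafrir).** Let $S$ be a subset of a finitely generated nilpotent group $L$. If every nonzero homomorphism $L\to\mathbb R$ takes a negative value on $S$, then $[S]$ is a group.

**Fact C.3.**

- A finitely generated linear group is virtually solvable or contains a nonabelian free group (Tits, 1972).
- An irreducible solvable group of complex matrices is virtually abelian (Mal'cev).
- A group whose center has finite index has a finite commutator subgroup (Schur).
- A finitely generated virtually solvable torsion group is finite.
- A finitely generated nilpotent group has polynomial growth (Wolf, 1968).

**Fact C.4.** A finitely generated solvable group of finite Prüfer rank is minimax (Lennox and Robinson, 2004, 10.5.3), and is therefore a product of finitely many cyclic subgroups (Kropholler, 1984). This applies to every finitely generated group whose commutator subgroup is torsion-free nilpotent of finite rank.

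**Fact C.5.** In a torsion-free locally nilpotent group, the elements that have a positive power in a given subgroup of finite rank form a nilpotent subgroup of the same rank.

**Fact C.6 (Golod–Shafarevich–Vinberg; see Ershov, 2012, Section 2.3).** Let $J$ be the closed ideal of $\mathbb Q\langle\!\langle u,v\rangle\!\rangle$ generated by elements $z_j\in\mathfrak m^{c_j}$. If $1-2\tau+\sum_j\tau^{c_j}<0$ for some $\tau\in(0,1)$, then the dimension of $\mathbb Q\langle\!\langle u,v\rangle\!\rangle/(J+\mathfrak m^c)$ grows exponentially in $c$.
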